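\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Discriminants of stable hyperelliptic curves and a direct proof of the local Cornalba--Harris--Xiao inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
Les in\'egalit\'es de Kausz et Maugeais encadrent le discriminant d'une courbe hyperelliptique stable sur un trait. Nous les obtenons par un calcul direct sur un arbre, le m\^eme en toute caract\'eristique, sans espace de modules ni rel\`evement de rev\^etements.
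\end{abstract}

\selectlanguage{english}
\begin{abstract}
The inequalities of Kausz and Maugeais bound the discriminant of a stable hyperelliptic curve over a discrete valuation ring from both sides. We obtain them by a direct computation on a tree. The computation is the same in every characteristic, and it uses neither moduli spaces nor the lifting of covers.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Math. Subj. Class. (2020):} 11G20, 14G20, 14H25.}
\footnotetext{\textbf{Keywords:} hyperelliptic curves, stable reduction, discriminant, Hodge bundle.}}

\tableofcontents

\section{Introduction}

Consider a generically smooth family of stable curves of genus $g\ge2$ over a smooth projective complex curve, with Hodge class $\lambda$ and boundary class $\delta$. By the work of Cornalba--Harris \cite{CH} and Xiao \cite{Xi},
\begin{equation}\label{global}
(8g+4)\deg\lambda\ \ge\ g\deg\delta .
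\end{equation}
For hyperelliptic families, $(8g+4)\lambda$ has a canonical section, and (\ref{global}) can be studied one fibre at a time.

Let $R$ be a discrete valuation ring with fraction field $K$, and let $s$ be the closed point of $S=\Spec R$. Let $\cC\to S$ be a stable curve of genus $g\ge 2$ whose generic fibre $C$ is smooth and hyperelliptic, with involution $\sigma$. If $C/\langle\sigma\rangle\cong\PP^1_K$, then $C$ has an equation
\[
F:=y^2+Q(x)y-P(x)=0,\qquad \deg Q\le g+1,\quad \deg P\le 2g+2 .
\]
Its discriminant is $\Delta=2^{-4g-4}\disc(Q^2+4P)$, where $\disc$ is taken in degree $2g+2$. This is a polynomial over $\ZZ$ in the coefficients of $P$ and $Q$, so it makes sense in every characteristic \cite{Li1}. Put
\[
\theta=\frac{dx}{2y+Q},\qquad
\Theta=\theta\wedge x\theta\wedge\dots\wedge x^{g-1}\theta,\qquad
\Lambda=\Delta^g\,\Theta^{\otimes(8g+4)} .
\]
The element $\Lambda$ does not depend on the equation (\cite[Proposition 2.2]{Ka}, \cite{Li1}). By descent, it is also defined when $C/\langle\sigma\rangle$ is a conic without rational points. We write $\Ord_s$ for the order with respect to the lattice $\det H^0(\cC,\omega_{\cC/S})$ or its tensor powers. We write $\delta_s$ for the total thickness of the nodes of the geometric special fibre.

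\begin{The}[Kausz, Maugeais]\label{main}
Whatever the characteristics of $K$ and of the residue field,
\begin{equation}\label{ineq}
g\,\delta_s\ \le\ \Ord_s(\Lambda)\ \le\ g^2\,\delta_s .
\end{equation}
\end{The}

Kausz \cite{Ka} proved this when $2\in R^*$. He builds the regular model from the branch points and finds a basis of its differentials. Maugeais \cite{Ma} proved the general case, and so removed the hypothesis at $2$ from Kausz's upper bound for the arithmetic self-intersection of $\omega$. He reduces to characteristic $0$ by showing that the compactified hyperelliptic locus has irreducible fibres. This in turn requires the deformation of wild covers, by means of Hurwitz graphs and formal patching. Yamaki \cite{Ya}, who also works with this locus over $\ZZ$, extended to all characteristics the Cornalba--Harris equality that lies behind (\ref{ineq}).

We give a proof that stays on the minimal regular model of $C$ and relies on no previously known case. It yields the equality as well, in the following form.

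\begin{The}\label{exact}
Assume that $R$ is complete with algebraically closed residue field, that the Weierstrass points of $C$ are rational, and that all nodes of $\cC$ have even thickness. Let $X$ be the minimal desingularisation of $\cC$. Every $\sigma$-orbit of nodes cuts $X_s$ into two $\sigma$-stable subcurves; let $j$ be the arithmetic genus of one of them. Then
\[
\Ord_s(\Lambda)=\sum_{\text{fixed nodes}}4j(g-j)\ +\sum_{\text{exchanged pairs}}2(j+1)(g-j),
\]
with $1\le j\le g-1$ in the first sum and $0\le j\le g-1$ in the second.
\end{The}

Here is the method. Like Kausz, we express the orders of $\Theta$ and of $\Delta$ as sums over the edges of a rooted tree. Our tree is the quotient of the dual graph of $X_s$ by $\sigma$, and we never need equations for $X$. To find the order of $\Theta$, we evaluate differentials at $g$ suitable points and obtain a Vandermonde determinant.

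The difficulty of residue characteristic $2$ lies in $\Delta$. Branch points collide, their distribution in the tree is not determined by the genera, and $\sigma$ may fix whole components pointwise. Two observations deal with this. First, $\Delta$ is essentially the product of the values of $\partial F/\partial x$ at the Weierstrass points, and the valuation of each factor can be read on the tree, however the points collide. Second, the resulting sum differs from the expected one by $2\sum_v\varepsilon_vr_v$, a sum over the vertices. The factor $\varepsilon_v$ vanishes where $\sigma$ acts non-trivially, and the factor $r_v$ vanishes where it acts trivially.

Section 2 constructs the tree and deduces both theorems from two propositions. Section 3 computes some vertical divisors. The two propositions are proved in Sections 4 and 5. We use only standard facts on hyperelliptic equations, intersections on regular models and semistable curves, as in \cite[\S\S7.4, 9.1, 10.3]{Li2}. The lifting and irreducibility theorems of \cite{Ma} are neither used nor reproved.

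\medskip
\noindent\textbf{Convention.}
The valuation of $R$ is $\nu$, its residue field is $k$, and $t$ is a uniformiser. A node has thickness $n$ if its formal equation is $uu'=t^n$. Weierstrass points are the geometric fixed points of $\sigma$ on $C$. The arithmetic genus of a curve $Z$, connected or not, is $1-\chi(\cO_Z)$. The partial derivatives of $F$ are $F_x$ and $F_y$.

\section{Reduction to two computations on a tree}

Let $R'$ be a discrete valuation ring dominating $R$. Passing to $R'$ multiplies both $\Ord_s(\Lambda)$ and $\delta_s$ by the ramification index, because $H^0(\cC,\omega_{\cC/S})$ commutes with base change. We may thus take $R$ complete with $k$ algebraically closed, then make the Weierstrass points rational, and finally adjoin $\sqrt t$. \emph{From now on the hypotheses of Theorem \ref{exact} hold.} In particular $C/\langle\sigma\rangle\cong\PP^1_K$.

\subsection{Construction of the tree $T$}

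The model $X$ is regular, projective and semistable, and $\sigma$ extends to $\cC$ and to $X$. A node of $\cC$ of thickness $n$ is replaced in $X$ by a chain of $n-1$ projective lines, so $X_s$ has $\delta_s$ nodes. The sheaf $\omega=\omega_{X/S}$ is the pull-back of $\omega_{\cC/S}$. It has the same global sections, and its degree on each component of $X_s$ is non-negative.

Colour black the components that come from $\cC_s$, and alternate white and black along each chain. This is possible because the thicknesses are even, and $\sigma$ preserves the colouring. Hence the components of $X_s$ are smooth, and the two components through a node lie in different $\sigma$-orbits.

Let $T$ be the quotient of the dual graph of $X_s$ by $\sigma$. Its vertices are the orbits of components and its edges are the orbits of nodes. It is connected and has no loops. For a vertex $v$, let $X_v$ be the union of the one or two components in $v$.

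\begin{Lem}\label{tree}
The graph $T$ is a tree. If $\sigma$ is the identity on $X_v$, then $X_v\cong\PP^1_k$.
\end{Lem}

This also follows from Raynaud's theorem on quotients of semistable curves \cite[Appendice]{Ra}, but a direct argument is short.

\begin{proof}
The quotient $Y=X/\langle\sigma\rangle$ is proper and flat over $R$ with generic fibre $\PP^1_K$, so $\chi(\cO_{Y_s})=1$. If $tu$ is an invariant function then so is $u$. Hence $\cO_{Y_s}$ embeds in the direct image of $\cO_{X_s}$, and $Y_s$ is reduced.

The points of $Y$ are the $\sigma$-orbits in $X$. So the components of $Y_s$ are the images of the $X_v$, and distinct edges of $T$ give distinct points of $Y_s$, each lying on two components. Let $\widetilde Y_v$ be the normalisation of the image of $X_v$, and $g_v$ its genus. Comparing $Y_s$ with its normalisation gives
\[
1=\chi(\cO_{Y_s})\ \le\ \#\{\text{vertices}\}-\#\{\text{edges}\}-\sum_v g_v .
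\]
Since $T$ is connected, it must be a tree, and all $g_v$ vanish.

If $\sigma$ is the identity on $X_v$, then $X_v$ is a single smooth component and $X_v\to\widetilde Y_v$ is injective. This map is therefore purely inseparable, so $X_v$ has genus $g_v=0$.
\end{proof}

\subsection{Choice of a root and of an equation}\label{choice}

As $X$ is regular, every $A\in C(K)$ specialises to a smooth point $\bar A$ of $X_s$. By Hensel's lemma, every smooth closed point arises in this way. Let $v(A)$ be the vertex such that $\bar A\in X_{v(A)}$.

Choose a point $\infty\in C(K)$ whose specialisation differs from those of the Weierstrass points. Call $A\in C(K)$ \emph{finite} if $\bar A$ is neither $\overline\infty$ nor $\sigma\overline\infty$. The Weierstrass points are finite.

We root $T$ at $o=v(\infty)$. An edge $a$ has ends $a^-$ and $a^+$, with $a^-$ nearer to the root. We write $a\le v$ if $a$ lies on the path from $o$ to $v$, and $a\le A$ if $a\le v(A)$. Let $\kappa_a\in\{1,2\}$ be the number of nodes in $a$, and put
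\[
\ell_a=\frac2{\kappa_a},\qquad
Z_a=\bigcup_{v:\ a\le v}X_v,\qquad
d_a=\deg(\omega|_{Z_a}).
\]
Since $T$ is a tree, $Z_a$ meets the union $Z'_a$ of the other components exactly in the $\kappa_a$ nodes of $a$. Let $j_a$ and $j'_a$ be the arithmetic genera of $Z_a$ and $Z'_a$. Adjunction on these two curves gives
\begin{equation}\label{adj}
d_a=2j_a-2+\kappa_a,\qquad j_a+j'_a=g+1-\kappa_a,\qquad j_a,\,j'_a\ge 2-\kappa_a .
\end{equation}
The inequalities hold because $\omega$ has non-negative degree on $Z_a$ and on $Z'_a$.

Let $\varphi$ be a non-zero rational section of $\omega^{\otimes n}$, $n\ge 0$, with $\sigma^*\varphi=\pm\varphi$. It has the same order along the components of $X_v$, and we denote this order by $\nu_v(\varphi)$. This applies to the non-zero elements of $K(x)$, to $dx$ and to $\theta$.

Take a coordinate $x$ on $C/\langle\sigma\rangle$ with a pole at $\infty$ and a zero at some finite point, and take an equation $F$ in this coordinate. Multiplying $x$, and then $y$, by powers of $t$, we arrange that
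\begin{equation}\label{norm}
\nu_o(x)=0,\qquad \nu_o(\theta)=0 .
\end{equation}
This equation is fixed for the rest of the paper.

\subsection{Proof of the inequalities (\ref{ineq})}

We admit for the moment the following two formulas.

\begin{Pro}\label{hodge}
We have $\displaystyle\Ord_s(\Theta)=-\frac12\sum_a\ell_a\,j_a(j_a+\kappa_a-1)$.
\end{Pro}

\begin{Pro}\label{discr}
We have $\displaystyle\nu(\Delta)=\sum_a\ell_a\,(d_a+1)(d_a+2)$.
\end{Pro}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exact}]
We have $\Ord_s(\Lambda)=g\,\nu(\Delta)+(8g+4)\Ord_s(\Theta)$. By (\ref{adj}), an edge $a$ with $j_a=j$ contributes
\begin{align*}
2g\cdot2j(2j+1)-(8g+4)j^2&=4j(g-j)&&\text{if }\kappa_a=1,\\
g(2j+1)(2j+2)-(4g+2)j(j+1)&=2(j+1)(g-j)&&\text{if }\kappa_a=2.
\end{align*}
These numbers are unchanged if $j_a$ is replaced by $j'_a$. The bounds on $j$ follow from (\ref{adj}). This proves Theorem \ref{exact}.

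Each of the $\delta_s$ nodes of $X_s$ thus contributes either $4j(g-j)$ with $1\le j\le g-1$, or $(j+1)(g-j)$ with $0\le j\le g-1$. In the first case,
\[
g\le4(g-1)\le4j(g-j)\le g^2 .
\]
In the second case,
\[
g\le g+j(g-1-j)=(j+1)(g-j)\le g^2 .
\]
Summing over the nodes gives (\ref{ineq}).
\end{proof}

\section{Orders along the components}

We shall often use the following remark.

\begin{Rem}\label{eval}
Let $\varphi$ be a non-zero rational section of a line bundle $\mathcal L$ on $X$, and let $A\in C(K)$. Suppose that no zero or pole of $\varphi$ on $C$ specialises to $\bar A$. Near $\bar A$, the divisor of $\varphi$ is then $nX_s$, where $n$ is the order of $\varphi$ along the component through $\bar A$. So $\varphi$ is $t^n$ times a local generator, and $\varphi(A)$ has order $n$ with respect to the lattice $A^*\mathcal L$.
\end{Rem}

The next lemma is an instance of the usual slope formula on a dual graph. For $2\in R^*$, compare \cite[Lemmas 5.1 and 5.2]{Ka}.

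\begin{Lem}\label{orders}
For every vertex $v$ and every finite point $A$,
\[
\nu_v(\theta)=-\frac12\sum_{a\le v}\ell_ad_a,\qquad
\nu_v\bigl(x-x(A)\bigr)=\sum_{a\le v,\ a\le A}\ell_a .
\]
\end{Lem}

\begin{proof}
Let $\varphi$ be a section of $\omega^{\otimes n}$ as in \S\ref{choice}. Write its divisor as $H+\sum_v\nu_v(\varphi)X_v$, with $H$ horizontal. Since $X_v\cdot X_s=0$, the number $X_v\cdot Z_a$ is $\kappa_a$ for $v=a^-$, is $-\kappa_a$ for $v=a^+$, and is $0$ otherwise. Intersecting the divisor with $Z_a$ therefore gives
\[
\nu_{a^+}(\varphi)-\nu_{a^-}(\varphi)=\frac{\ell_a}2\,\bigl(H\cdot Z_a-nd_a\bigr).
\]
For $\varphi=\theta$ we have $n=1$ and $H=(g-1)(\infty+\sigma\infty)$, so $H\cdot Z_a=0$. For $\varphi=x-x(A)$ we have $n=0$ and $H=A+\sigma A-\infty-\sigma\infty$, so $H\cdot Z_a$ is $2$ if $a\le A$ and $0$ otherwise.

It remains to check both formulas at the root. For $\theta$ this is (\ref{norm}). The zeros and poles of $(x-x(A))/x$ are finite points, and its value at $\infty$ is $1$. By Remark \ref{eval}, $\nu_o(x-x(A))=\nu_o(x)=0$.
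\end{proof}

\section{Computation of the Hodge determinant}

\begin{proof}[Proof of Proposition \ref{hodge}]
The module $H^0(X,\omega)$ is free of rank $g$, and its reduction modulo $t$ is $H^0(X_s,\omega_{X_s})$. As $X_s$ is reduced, a non-zero section of $\omega_{X_s}$ is non-zero at infinitely many points. We can therefore choose smooth points $\bar A_1,\dots,\bar A_g$ successively so that no non-zero section vanishes at all of them. At each step we avoid the $\sigma$-orbits of $\overline\infty$ and of the points already chosen.

Lift these points to $A_1,\dots,A_g\in C(K)$. By Nakayama's lemma, the evaluation map
\[
H^0(X,\omega)\longrightarrow\bigoplus_{i=1}^gA_i^*\omega
\]
is an isomorphism. So $\Ord_s(\Theta)$ is the order of the Vandermonde determinant
\[
\det\bigl(x(A_i)^{n-1}\theta(A_i)\bigr)_{1\le i,n\le g}
=\prod_i\theta(A_i)\,\prod_{i<i'}\bigl(x(A_{i'})-x(A_i)\bigr).
\]
Remark \ref{eval} applies to each factor. Let $m_a$ be the number of $\bar A_i$ that lie on $Z_a$. By Lemma \ref{orders},
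\begin{equation}\label{vdm}
\Ord_s(\Theta)=\sum_a\ell_a\left(-\frac{m_ad_a}2+\binom{m_a}2\right)
=-\frac12\sum_a\ell_a\,m_a(d_a+1-m_a).
\end{equation}

The sections of $\omega_{X_s}$ that vanish on $Z'_a$ form the space $H^0(Z_a,\omega_{Z_a})$, of dimension $h^1(\cO_{Z_a})\ge j_a$. Such a section is determined by its values at the $m_a$ chosen points of $Z_a$. Hence $m_a\ge j_a$. In the same way $g-m_a\ge j'_a$, which by (\ref{adj}) means $m_a\le j_a+\kappa_a-1$.

Since $\kappa_a\le2$, the integer $m_a$ equals $j_a$ or $j_a+\kappa_a-1$. These two numbers have sum $d_a+1$. In either case $m_a(d_a+1-m_a)=j_a(j_a+\kappa_a-1)$, and (\ref{vdm}) is the required formula.
\end{proof}

\section{Computation of the discriminant}

Put $f=Q^2+4P$, so that $f=F_y^2$ on $C$. As $\infty$ is not a Weierstrass point, $f$ has degree exactly $2g+2$. Its roots are the $x$-coordinates of the Weierstrass points, and we write
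\[
f=c\prod_{i=1}^{2g+2}\bigl(x-x(W_i)\bigr),\qquad c\in K^* .
\]
The list $W_1,\dots,W_{2g+2}$ has repetitions when $K$ has characteristic $2$. Nothing below requires the $W_i$, or their specialisations, to be distinct.

\subsection{A product formula}

The following identity is elementary. The use of a norm to relate $\Delta$ to the Jacobian criterion appears in Liu's note \cite{Li3}.

\begin{Lem}\label{product}
We have $\displaystyle\Delta=\pm\,c^{2g}\prod_{i=1}^{2g+2}F_x(W_i)$.
\end{Lem}

\begin{proof}
The norm of $F_x=Q'y-P'$ is the polynomial
\[
N=F_x\cdot\sigma^*F_x=P'^2+QQ'P'-PQ'^2 ,
\]
and it satisfies $16N=f'^2-4Q'^2f$. Since $\sigma$ fixes $W_i$, we have $N(x(W_i))=F_x(W_i)^2$. So we must show that
\[
\Delta^2=c^{4g}\prod_{f(\alpha)=0}N(\alpha),
\]
where the roots are counted with multiplicity.

The product is the determinant of multiplication by $N$ modulo $f$. Both sides are thus specialisations of elements of the domain $\ZZ[\text{coefficients of }P,Q][1/c]$, and it suffices to compare them in characteristic $0$. There we have $2^{4g+4}\Delta=\pm c^{2g}\prod f'(\alpha)$ and $f'(\alpha)^2=16N(\alpha)$, which gives the identity.
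\end{proof}

\subsection{Contribution of a Weierstrass point}

\begin{Lem}\label{local}
For every Weierstrass point $W$, we have $\displaystyle\nu\bigl(F_x(W)\bigr)=\sum_{a\le W}\ell_a(d_a+1)$.
\end{Lem}

\begin{proof}
For a local parameter $\tau$ of $C$ at $W$, define a rational function $h_\tau$ by
\[
\frac{\theta^{\otimes2}}{x-x(W)}=h_\tau\,\Bigl(\frac{d\tau}\tau\Bigr)^{\otimes2}.
\]
The left side has a double pole at $W$, and $d\tau/\tau$ has residue $1$. So $h_\tau(W)$ is non-zero and independent of $\tau$. We compute it with two parameters.

Put $\gamma=F_x(W)$. Since $C$ is smooth and $F_y(W)=0$, we have $\gamma\ne0$, and $\tau=y-y(W)$ is a local parameter. Expanding $F=0$ at $W$ gives $x-x(W)=-\tau^2/\gamma+O(\tau^3)$. Moreover $\theta=dx/F_y=-d\tau/F_x$. Hence $h_\tau(W)=-1/\gamma$.

Now let $\tau$ be an equation, at $\bar W$, of the section of $X$ through $W$. As $X\to S$ is smooth at $\bar W$, the form $d\tau$ generates $\omega$ there. As $W$ is finite, no zero or pole of $h_\tau$ specialises to $\bar W$. By Remark \ref{eval} and Lemma \ref{orders},
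\[
\nu\bigl(h_\tau(W)\bigr)=2\nu_{v(W)}(\theta)-\nu_{v(W)}\bigl(x-x(W)\bigr)
=-\sum_{a\le W}\ell_a(d_a+1).\qedhere
\]
\end{proof}

\begin{Rem}
For good reduction in mixed characteristic $(0,2)$, the lemma says that $\nu(f'(\alpha))=\nu(4)$ at each root $\alpha$ of $f$. De Jong \cite[\S3]{dJ} deduces this special case from the known value of $\nu(\Delta)$. Our argument runs in the other direction.
\end{Rem}

\subsection{Separable and inseparable components}

For a vertex $v$ of valence $n_v$ in $T$, put
\[
\varepsilon_v=\nu_v(dx)-\sum_{a\le v}\ell_a,\qquad
r_v=\deg(\omega|_{X_v})+2-n_v .
\]
The number $\varepsilon_v$ plays the part of the different in the Hurwitz graphs of Henrio \cite{He} and Maugeais \cite{Ma}. All we need to know about its values is the following.

\begin{Lem}\label{dich}
For every vertex $v$, we have $\varepsilon_vr_v=0$.
\end{Lem}

\begin{proof}
Suppose that $\sigma$ is the identity on $X_v$. Then $X_v\cong\PP^1_k$ by Lemma \ref{tree}. Each edge at $v$ is a single node, so $X_v$ carries exactly $n_v$ nodes. Hence $\deg(\omega|_{X_v})=n_v-2$, that is, $r_v=0$.

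Otherwise, there is a finite point $A$ with $v(A)=v$ and $\sigma\bar A\ne\bar A$. Put $\rho=\sum_{a\le v}\ell_a$ and $z=t^{-\rho}(x-x(A))$. By Lemma \ref{orders}, $\nu_v(z)=0$. Near $\bar A$, the divisor of $z$ is therefore the section through $A$, with multiplicity one. So $dz=t^{-\rho}dx$ generates $\omega$ at $\bar A$, and $\varepsilon_v=0$.
\end{proof}

\subsection{Proof of Proposition \ref{discr}}

Let $b_a$ be the number of indices $i$ with $a\le W_i$. Lemmas \ref{product} and \ref{local} give
\begin{equation}\label{first}
\nu(\Delta)=2g\,\nu(c)+\sum_a\ell_ab_a(d_a+1).
\end{equation}
To eliminate the $b_a$, apply Lemma \ref{orders} to the relation $(dx)^{\otimes2}=f\,\theta^{\otimes2}$. We find
\[
2\varepsilon_v=\nu(c)+\sum_{a\le v}\ell_a(b_a-d_a-2).
\]
In other words,
\[
\nu(c)=2\varepsilon_o,\qquad
\ell_ab_a=\ell_a(d_a+2)+2(\varepsilon_{a^+}-\varepsilon_{a^-}).
\]
Substituting in (\ref{first}), we obtain
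\[
\nu(\Delta)=\sum_a\ell_a(d_a+1)(d_a+2)
+2\Bigl[\,2g\,\varepsilon_o+\sum_a(d_a+1)(\varepsilon_{a^+}-\varepsilon_{a^-})\Bigr].
\]

We collect the coefficient of each $\varepsilon_v$ in the bracket. A vertex $v\ne o$ has one incoming edge $a_0$ and $n_v-1$ outgoing edges. Its coefficient is
\[
(d_{a_0}+1)-\sum_{a^-=v}(d_a+1)=\deg(\omega|_{X_v})+1-(n_v-1)=r_v .
\]
The root has $n_o$ outgoing edges. Since $\deg(\omega|_{X_s})=2g-2$, its coefficient is
\[
2g-\sum_{a^-=o}(d_a+1)=\deg(\omega|_{X_o})+2-n_o=r_o .
\]
The bracket is thus $\sum_v\varepsilon_vr_v$, which vanishes by Lemma \ref{dich}. This proves Proposition \ref{discr}, and completes the proof of Theorems \ref{main} and \ref{exact}.\qed

\end{document}
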